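\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\p}{{\rm P}}
\newcommand{\np}{{\rm NP}}

\title{How Hard Is It to Manipulate Llull Elections?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Can a coalition of weighted voters efficiently tell whether it is able to make its favorite win an election held under Llull's system? This was known to be easy for at most four candidates, and was open for five or more. We prove that it is easy for every fixed number of candidates, and indeed fixed-parameter tractable. Bribing weighted voters is also in $\p$ for every fixed number of candidates. We obtain a dichotomy for the Copeland family, in which a tied head-to-head contest is worth $\alpha$ points: For each fixed number $m\geq3$ of candidates, weighted manipulation and weighted bribery are in $\p$ if $\alpha=1$ and are $\np$-complete otherwise. When $m$ is unbounded and $\alpha\geq1/2$, which includes the usual Copeland rule, we find in polynomial time a successful coalition with only $O(\log m)$ more voters than the optimum.
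\end{abstract}

\section{Introduction}

This paper is about coalitional manipulation, the problem of choosing the votes of a given group of voters so that a given candidate wins. We consider the systems of Llull and Copeland, which hold a majority contest between each two candidates and elect those with the best record. A victory earns one point. A tie earns one point under Llull's system, half a point under the usual Copeland rule, and $\alpha$ points under Copeland$^\alpha$.

Bartholdi, Tovey, and Trick~\cite{BTT} proposed that computational hardness might deter manipulation. Conitzer, Sandholm, and Lang~\cite{CSL} showed that, once voters have weights, most standard systems are $\np$-hard to manipulate already with three or four candidates. For scoring protocols the easy and hard cases have been completely classified, by Hemaspaandra and Hemaspaandra~\cite{HH} for weighted manipulation and by Faliszewski, Hemaspaandra, and Hemaspaandra~\cite{FHH} for weighted bribery.

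For the Copeland family the classification has been unfinished. Faliszewski, Hemaspaandra, and Schnoor~\cite{FHS08} showed in 2008 that three-candidate weighted manipulation is $\np$-complete if $\alpha<1$ and is in $\p$ for Llull's system. In 2012 they gave a polynomial-time algorithm for Llull with four candidates, based on a tractable variant of the partition problem~\cite{FHS12}. To the best of our knowledge, every case from five candidates on has remained open.

We settle all of these cases. Weighted Llull manipulation is in $\p$ for each fixed number of candidates, and the degree of the polynomial does not depend on that number. Weighted Llull bribery is also in $\p$ for each fixed number of candidates. This may be unexpected, since with unboundedly many candidates manipulation is $\np$-complete even without weights~\cite{FHS10}.

One step of our proof resembles an idea from~\cite{FHH}: Bribery that is hard when whole ballots are bought can become easy when each entry of a ballot is bought separately. That paper applies the idea to approval ballots. Faliszewski et al.~\cite{FHHR} carried it to Llull elections, using minimum-cost flows, for voters whose ballots may be cyclic (see also~\cite{FHS10}). Our voters must submit linear orders, so the difficulty is to get back from separately bought contests to legal ballots. We show that a \emph{cheapest} purchase has enough structure to allow this. From~\cite{FHH} we take the plan of reducing bribery to polynomially many manipulation instances, and a balanced version of the partition problem.

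The same approach helps when candidates are many. There one asks how many additional manipulators an efficient algorithm needs. Zuckerman, Procaccia, and Rosenschein~\cite{ZPR} showed that one is enough for Borda, and Xia, Conitzer, and Procaccia~\cite{XCP} that $m-2$ are enough for every $m$-candidate scoring protocol (see~\cite{KHH} for guarantees on score margins). For maximin a $5/3$-approximation is known~\cite{ZLR}. We know of no comparable result for Copeland or Llull. We prove that $O(\log m)$ additional manipulators are enough for both.

Section~\ref{sec:prelim} gives definitions. Section~\ref{sec:llull} treats weighted Llull manipulation, and Section~\ref{sec:bribery} treats bribery and proves the dichotomy. Section~\ref{sec:many} deals with unboundedly many candidates.

\section{Preliminaries}\label{sec:prelim}

\subsection{Election Systems}

An election has $m\geq3$ candidates and a list of voters. Each voter has a linear order over the candidates and a positive integer weight, written in binary. The \emph{margin} of $u$ over $v$ is the weight of the voters who prefer $u$ to $v$ minus the weight of the others. We say that $u$ \emph{defeats} $v$ if this margin is positive, and that they \emph{tie} if it is zero.

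For a rational $\alpha\in[0,1]$, a candidate's Copeland$^\alpha$ score is the number of candidates it defeats plus $\alpha$ times the number it ties. All candidates of highest score are winners. Llull's system is Copeland$^1$. Its winners are thus the candidates who suffer the fewest defeats.

\subsection{Manipulation and Bribery Problems}

For an election system $\mathcal E$ we consider two problems.
\begin{description}
\item[Name:] $\mathcal E$-weighted-manipulation.
\item[Given:] An election, the weights of some further voters (the manipulators), and a candidate $p$.
\item[Question:] Can the manipulators be given votes under which $p$ is a winner?
\end{description}
\begin{description}
\item[Name:] $\mathcal E$-weighted-bribery.
\item[Given:] An election, a candidate $p$, and an integer $k\geq0$.
\item[Question:] Can the votes of at most $k$ voters be replaced so that $p$ is a winner?
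\end{description}
Our one hardness proof uses the following result.

\begin{lemma}[\cite{FHH}]\label{lem:partition}
Given positive integers $s_1,\ldots,s_n$ with sum $2S$, each at least $2S/(n+2)$, it is $\np$-complete to decide whether some of them sum to $S$.
\end{lemma}

\subsection{Goals and Positions}

Let $R$ be the set of candidates other than $p$, whom we call \emph{rivals}. Put $r=m-1$ and $M=\binom r2$. Moving $p$ to the top of a vote never hurts $p$. So we let all manipulators and bribed voters rank $p$ first, and we view their votes as orders over $R$.

In a manipulation instance, this fixes the results of $p$'s contests. Suppose that $p$ suffers $\lambda$ defeats. The \emph{demand} $d(v)$ of a rival $v$ is $\lambda-1$ if $p$ defeats $v$, and is $\lambda$ otherwise. Then $p$ is a Llull winner exactly if each rival $v$ is defeated by at least $d(v)$ rivals.

An \emph{arc} $(u,v)$ stands for the event that rival $u$ defeats rival $v$. A vote \emph{supports} the arc if it ranks $u$ above $v$, and otherwise \emph{opposes} it. A \emph{goal} is a set of arcs, at most one for each pair of rivals, in which each $v$ has indegree at least $d(v)$. Reversing a directed cycle changes no indegree, so it turns a goal into a goal.

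In a \emph{position}, some manipulators have been committed to votes and the others form the \emph{pool}. We write $W$ for the weight of the pool, and $\mu(u,v)$ for the margin of $u$ over $v$ among all voters outside the pool. The position is \emph{winnable} if the pool can vote so as to make $p$ a Llull winner.

\begin{definition}
In a given position, an arc $(u,v)$ is \emph{secured} if $\mu(u,v)>W$ and is \emph{open} if $|\mu(u,v)|<W$. A goal is \emph{clear} if each of its arcs is secured or open.
\end{definition}

A secured arc stays secured as more manipulators are committed, and ends with a positive margin. The reverse of an open arc is open. An arc with $\mu(u,v)=W$ is deliberately neither secured nor open: It needs a supporter, yet its reverse cannot be achieved.

\section{Llull Elections}\label{sec:llull}

Our main result is the following.

\begin{theorem}\label{thm:main}
Llull-weighted-manipulation can be solved in time $2^{m^{O(1)}}|I|^{O(1)}$, where $|I|$ is the length of the input. In particular, it is in $\p$ for every fixed number of candidates.
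\end{theorem}

The idea of the proof is as follows. If every member of the pool is light compared with the whole pool, then a clear goal is enough to win. If the pool never becomes like that as we commit its heaviest members, then its weight shrinks geometrically. In that case a small change to one heavy vote outweighs all sufficiently later votes, and we can win the contests one at a time. Either way, it will suffice to try out the votes of a number of manipulators that depends only on $m$.

We start by buying the contests separately. An open arc $(u,v)$ is achieved exactly if its supporters in the pool weigh more than $(W-\mu(u,v))/2$. We take this number as the arc's \emph{price}.

\begin{lemma}\label{lem:prices}
Given a position and a clear goal, one can find in polynomial time a clear goal $O$ and integers $x_u$, $u\in R$, such that every open arc $(u,v)$ of $O$ satisfies
\begin{equation}\label{eq:potential}
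\mu(u,v)+x_u-x_v\geq0.
\end{equation}
\end{lemma}
\begin{proof}
Among all ways of reorienting the open arcs that preserve all indegrees, take one of least total price. The reversed arcs form a circulation with unit capacities, so this is a minimum-cost flow problem. Let $O$ be the resulting goal.

Give each open arc $(u,v)$ of $O$ the length $\mu(u,v)$. Reversing a cycle of these arcs changes the price by the cycle's length, so no cycle has negative length. Let $x_v$ be the least length of a possibly empty path of open arcs ending at $v$. Then $x_v\leq x_u+\mu(u,v)$ for each open arc $(u,v)$.
\end{proof}

Put $\Gamma=r^{10}$. The next lemma turns the numbers $x_u$ into ballots.

\begin{lemma}\label{lem:light}
Suppose that a position has a clear goal, and that $W\geq\Gamma w$, where $w$ is the largest weight in the pool. Then the position is winnable.
\end{lemma}
\begin{proof}
Take $O$ and $x$ from Lemma~\ref{lem:prices}. Only the open arcs of $O$ need attention. For such an arc $a=(u,v)$, let $\beta_a=(1+\mu(u,v)/W)/2\in(0,1)$. The arc is achieved exactly if its opponents in the pool weigh less than $\beta_aW$.

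We first build a random order. Draw $\xi$ uniformly from $[0,1)$ and give each rival $u$ the level $\lfloor x_u/W+\xi\rfloor$. Rank higher levels first, and order each level uniformly at random. For an open arc $a=(u,v)$ put $\Delta=(x_u-x_v)/W$. By~\eqref{eq:potential}, $\Delta\geq-\mu(u,v)/W>-1$. If $\Delta\geq1$, the order never opposes $a$. If $|\Delta|<1$, it opposes $a$ with probability $(1-\Delta)/2\leq\beta_a$.

Next we create some slack. Choose one of the $r-1$ adjacent pairs of the order uniformly at random, and swap it if it opposes an open arc of $O$. This affects no other pair. Whenever $a=(u,v)$ is opposed before the swap, $u$ and $v$ lie in the same level or in consecutive levels. So, conditioned on $\xi$ and on $a$ being opposed, they are adjacent with probability at least $r^{-2}$. Hence after the swap $a$ is opposed with probability at most $(1-\gamma)\beta_a$, where $\gamma=r^{-3}$.

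Call an open arc $a$ \emph{narrow} if $\beta_a<\gamma/(2M)$. The probability that some narrow arc is opposed is at most $\gamma/2$. Condition on this not happening. Since $1-\gamma\leq(1-\gamma/2)^2$, we get a distribution on orders that oppose no narrow arc, under which each other open arc $a$ is opposed with probability at most $(1-\gamma/2)\beta_a$. These are at most $M$ linear inequalities. By passing to a basic solution, we may assume that the distribution uses at most $M+1$ orders.

Divide $[0,W)$ into one interval for each of these orders, with lengths proportional to the probabilities. Lay the weights of the pool end to end on $[0,W)$, and give each manipulator the order in whose interval its weight begins. Each order receives less than its proportional share plus $w$. No narrow arc is opposed. For each other open arc $a$,
\[
\frac{\gamma}{2}\beta_aW\;\geq\;\frac{\gamma^2W}{4M}\;\geq\;\frac{r^4w}{4M}\;\geq\;(M+1)w.
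\]
So its opponents weigh less than $(1-\gamma/2)\beta_aW+(M+1)w\leq\beta_aW$. Thus all of $O$ is achieved.
\end{proof}

We now turn to arbitrary weights. Put $L=\Gamma^2$ and $K=M(M+1)L$.

\begin{definition}
A \emph{trial} from a position $P_0$ commits the $K$ heaviest members of the pool (all members, if there are fewer) to some votes, one at a time in order of nonincreasing weight. This produces positions $P_1,P_2,\ldots$. The trial is \emph{clear} if there is one goal that is clear in all of $P_0,P_1,P_2,\ldots$.
\end{definition}

The votes of a clear trial need not be part of any successful manipulation. However, they can be modified so that they are.

\begin{lemma}\label{lem:trial}
A position from which there is a clear trial is winnable.
\end{lemma}
\begin{proof}
Let $O$ be the goal of the trial, let $w_1\geq w_2\geq\cdots$ be the weights in the pool, and let $\mu_i$ and $W_i$ refer to $P_i$. If the trial exhausts the pool, then all of $O$ is secured at its end. If $W_i\geq\Gamma w_{i+1}$ for some $i<K$, then Lemma~\ref{lem:light} applies to $P_i$. So assume that neither happens. Then $W_{i+1}<(1-1/\Gamma)W_i$ for all $i<K$, and therefore
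\begin{equation}\label{eq:decay}
W_{i+L}<e^{-\Gamma}W_i<W_i/\Gamma<w_{i+1}\qquad\text{whenever } i+L\leq K.
\end{equation}

Cut the trial into $M+1$ stretches of $ML$ steps. Each arc of $O$ changes from open to secured at most once. So there is a stretch during which no arc changes. We follow the trial up to the start of this stretch. We then cast modified votes, in at most $M$ rounds of $L$ steps each.

We maintain a goal, initially $O$, and an ordered partition of the rivals into \emph{blocks}, initially one block. Blocks are only ever refined, and each vote we cast ranks earlier blocks above later ones. At the start of each round, each arc of the current goal will be of one of three kinds.
\begin{enumerate}
\item It is secured in the actual position.
\item It is \emph{held}: It leads from an earlier block to a later one, and $\mu+W>0$ holds for it in the actual position.
\item It is \emph{live}: It lies inside a block, it is open in the trial throughout the stretch, and its actual margin equals its margin at the same step of the trial.
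\end{enumerate}
Initially the open arcs are live and the others are secured. All later votes support a held arc, so its value $\mu+W$ never changes, and it ends with a positive margin.

Consider a round that starts at step $i$. Split each block into the strongly connected components of its live arcs, listed in topological order. Live arcs between different components become held. Each remaining live arc now lies on a directed cycle of live arcs. If no live arc remains, let all remaining manipulators rank the blocks in order. This achieves the goal.

Otherwise, take the next $L$ votes of the trial and sort each by blocks, preserving the order within each block. This changes no live pair. In the first of these votes, choose a live pair whose members are closest together, say with $u$ above $v$, and move $u$ to just below $v$. The rivals between them belong to the same block, and none of them forms a live pair with $u$. So the vote still respects the blocks, and $\{u,v\}$ is the only live pair that changes. Cast these $L$ votes. Since the pair is open in $P_{i+L}$, by~\eqref{eq:decay} the actual margin of $v$ over $u$ is now
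\[
\mu_{i+L}(v,u)+2w_{i+1}>-W_{i+L}+2W_{i+L}=W_{i+L}.
\]
Thus $(v,u)$ is secured. If the current goal contains $(u,v)$, reverse a cycle of live arcs through $(u,v)$. We again have a goal, it contains $(v,u)$, and the other arcs of the cycle are still live.

Each round removes at least one live pair. So after at most $M$ rounds none is left, and we finish as above.
\end{proof}

The converse needs care, because a successful manipulation may pass through positions in which a needed arc has $\mu=W$. We deal with this by committing one supporter of each such arc early. Fix a list of the manipulators by nonincreasing weight, and put $N=(M+1)(K+1)$.

\begin{definition}
A \emph{certificate} consists of an initial segment of the list with at most $N$ members (the \emph{head}), at most $M$ further manipulators (the \emph{helpers}), a position in which exactly the helpers and some of the head are committed, and a clear trial from it that commits exactly the rest of the head. The remaining manipulators are called \emph{spare}.
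\end{definition}

\begin{lemma}\label{lem:certificate}
A manipulation instance has a solution if and only if it has a certificate.
\end{lemma}
\begin{proof}
A certificate gives a solution by Lemma~\ref{lem:trial}. Conversely, fix a solution, and let the goal $O$ consist of all arcs that it achieves. We commit manipulators only to their votes in this solution. So $\mu+W>0$ always holds for each arc of $O$.

Start with nobody committed, and examine the trial from the current position. If $O$ fails to be clear at some step $i$, then some arc of $O$ has $\mu=W$ there. Some member of the pool at that step supports the arc, as otherwise it would end in a tie. Commit the first $i$ manipulators of the trial and one such supporter. The arc is now secured, which it was not before. Repeat from the new position.

After at most $M$ repetitions the trial is clear. At most $M(K+1)+K\leq N$ manipulators are committed or occur in this last trial. Let the head be the longest initial segment consisting of such manipulators. It contains all of them except possibly some of the supporters, and those are the helpers.
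\end{proof}

For fixed $m$ there are only polynomially many possible certificates, so membership in $\p$ already follows. For the sharper time bound we must limit the choice of helpers. Put $Q=M(K+1)$.

\begin{lemma}\label{lem:exchange}
Fix a clear trial with goal $O$, and an order $\sigma$. Suppose that in each position of the trial we remove from $\mu$ a vote $\sigma$ of weight $\delta>0$, and add $\delta$ to $W$. For all but at most $Q$ values of $\delta$, the goal $O$ remains clear in all these positions.
\end{lemma}
\begin{proof}
An arc is secured or open exactly if $\mu+W>0$ and $\mu-W\neq0$. The change never decreases $\mu+W$. It either leaves $\mu-W$ alone or decreases it by $2\delta$. So each of the at most $M$ arcs excludes at most one value of $\delta$ in each of the at most $K+1$ positions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that there is a certificate, and take one whose helpers have the least total weight. Consider exchanging a helper with a lighter spare manipulator, who takes over the helper's vote. The head, and thus the trial, can stay the same. The effect on the positions is the change in Lemma~\ref{lem:exchange}, with $\delta$ the difference of the two weights. By minimality, at most $Q$ distinct weights of spare manipulators are smaller than the helper's. So each helper's weight is among the $Q+M$ smallest distinct weights outside the head.

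Manipulators of equal weight are interchangeable. We therefore try all choices of the head, the helpers' weights, the committed part of the head, the votes of the head and helpers, and the goal. Since $N$ and $Q$ are polynomial in $m$, there are $2^{m^{O(1)}}$ choices. Each can be checked in polynomial time. We accept exactly if one is a certificate.
\end{proof}

The proofs also produce the votes within the same time bound, since the distribution in Lemma~\ref{lem:light} can be found by a linear program with at most $r!$ variables. To make $p$ the unique winner, add one to every demand.

\section{Bribery, and a Dichotomy Theorem}\label{sec:bribery}

A briber must also decide who the manipulators are. If only a constant number of voters may be bribed, one can try all choices, as in~\cite{FHH}. We show that for Llull polynomially many choices suffice whatever the bribe limit.

\begin{theorem}\label{thm:bribery}
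For every fixed number of candidates, Llull-weighted-bribery is in $\p$.
\end{theorem}
\begin{proof}
For each of the $m!$ orders $\sigma$, let $V_\sigma$ list the voters whose original vote is $\sigma$, by nonincreasing weight. We claim that if bribery is possible, then it is possible with a set of voters that, within each $V_\sigma$, differs from an interval of the list in at most $N+2Q$ members. There are polynomially many such sets, and Theorem~\ref{thm:main} lets us test each one of size at most $k$. So the claim proves the theorem.

Take a successful set of at most $k$ voters with the greatest total weight. Identical voters are interchangeable, so we may assume that, among voters of equal weight in $V_\sigma$, the bribed ones come first. Viewed as manipulators, the bribed voters have a certificate. The construction in Lemma~\ref{lem:certificate} gives one whose head and helpers form a set $A$ of at most $N$ voters. If no manipulator is spare, the claim holds. Otherwise, let $t$ be the largest weight of a spare manipulator.

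Fix $\sigma$, and consider the members of $V_\sigma\setminus A$ of weight at most $t$. Let $B$ be the bribed ones, and let $B'$ be the first $|B|$ of them in the list. Each member of $B'\setminus B$ is strictly heavier than each member of $B\setminus B'$.

Suppose that $|B'\setminus B|>Q$. For $j=1,\ldots,Q+1$, consider bribing the first $j$ members of $B'\setminus B$ in place of the first $j$ members of $B\setminus B'$. These exchanges increase the bribed weight by $Q+1$ distinct amounts $\delta$. They can only improve $p$'s contests, so no demand increases. The new manipulators weigh at most $t$, so the trial still consists of $K$ heaviest members of the pool. The effect on its positions is the change in Lemma~\ref{lem:exchange}. Hence after one of these exchanges the trial is still clear. By Lemma~\ref{lem:trial} we get a heavier successful set of the same size, a contradiction.

Thus $B$ and $B'$ differ in at most $2Q$ members. Since $B'$ is an interval with the members of $A$ removed, the claim follows.
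\end{proof}

This proof, too, works for unique winners. The theorem does not extend to voters with individual prices written in binary unless $\p=\np$: With two candidates Llull's system is plurality, for which that problem is $\np$-complete~\cite{FHH}.

We can now classify the whole Copeland family. For three-candidate manipulation, the hardness half below is due to~\cite{FHS08}. We get hardness of bribery by the method of~\cite{FHH}, which is to make the intended manipulators heavier than everyone else.

\begin{theorem}\label{thm:dichotomy}
Fix a rational $\alpha\in[0,1]$ and a number $m\geq3$ of candidates. If $\alpha=1$, then Copeland$^\alpha$-weighted-manipulation and Copeland$^\alpha$-weighted-bribery are in $\p$. If $\alpha<1$, both are $\np$-complete.
\end{theorem}
\begin{proof}
Theorems~\ref{thm:main} and~\ref{thm:bribery} cover $\alpha=1$. Let $\alpha<1$. Membership in $\np$ is clear. Take an instance as in Lemma~\ref{lem:partition}. After doubling, we may assume that all $s_i$ are even. Let $s$ be the smallest of them.

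The candidates are $p$, $a$, $b$, and $m-3$ dummies whom everyone ranks last. The bribe limit is $n$, and the voters are as follows.
\begin{enumerate}
\item There are $n$ \emph{heavy} voters, of weights $s_1,\ldots,s_n$, who vote $a>b>p$.
\item Voters of total weight $S$ vote $a>b>p$, and voters of total weight $S$ vote $b>a>p$. Each weighs at most $s/2$. Since $s\geq2S/(n+2)$, we need only $O(n)$ of them.
\item Two voters of weight one vote $p>a>b$ and $b>a>p$.
\end{enumerate}
The total weight is $4S+2$. At most $2S$ of it can be bribed, with equality only if exactly the heavy voters are bribed. So each of $p,a,b$ always defeats every dummy, and we can ignore the dummies. Also, $p$ can at best tie $a$ and $b$, and a tie requires bribing all heavy voters.

If $p$ loses to $a$ or to $b$, that candidate has at least one point and $p$ has at most $\alpha$. So a winning $p$ ties both and has $2\alpha$ points. Then $a$ and $b$ must tie, or one of them has $1+\alpha>2\alpha$ points. The other voters cancel in the contest between $a$ and $b$, so the heavy voters split into two groups of weight $S$. Conversely, given such groups, let one vote $p>a>b$ and the other $p>b>a$. Then $p$ is a winner.

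For manipulation, make the heavy voters the manipulators.
\end{proof}

\section{Elections with Many Candidates}\label{sec:many}

We now let $m$ be part of the input. Lemma~\ref{lem:prices} still runs in polynomial time, and a few additional voters can replace the search of Section~\ref{sec:llull}.

\begin{theorem}\label{thm:many}
Let $\alpha\in[1/2,1]$ be rational. There is a polynomial-time algorithm with the following property. Given a solvable instance of Copeland$^\alpha$-weighted-manipulation whose heaviest manipulator has weight $w$, it makes $p$ a winner using the given manipulators and at most $32\lceil\log_2m\rceil+1$ additional ones, each of weight at most $w$.
\end{theorem}

Trying the coalition sizes $0,1,2,\ldots$ in turn, and checking each result, gives the following. (One more manipulator than there are voters always suffices.)

\begin{corollary}
For unweighted Copeland$^\alpha$ elections with $\alpha\geq1/2$, one can find in polynomial time a successful manipulation by at most $\mathrm{OPT}+32\lceil\log_2m\rceil+1$ voters, where $\mathrm{OPT}$ is the least possible number.
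\end{corollary}

The given manipulators will win or nearly win each contest in a goal. The additional ones must decide the close contests. They are too few to produce arbitrary results, but they need only give each rival the right number of defeats.

We begin with a variant of McGarvey's construction~\cite{McG}, in which pairs of votes cancel almost everywhere. Call an undirected graph \emph{plain} if each of its connected components is complete or complete bipartite.

\begin{lemma}\label{lem:four}
Let $G$ be a plain graph on $R$, and let $\rho\colon R\to\mathbb Z$. There are four unweighted votes in which the margin of $u$ over $v$ is $2\,\mathrm{sign}(\rho(u)-\rho(v))$ if $\{u,v\}$ is an edge of $G$, and is zero otherwise.
\end{lemma}
\begin{proof}
List the components in a fixed order in votes 1 and 3, and in the opposite order in votes 2 and 4. It remains to order each component.

For a complete component, let votes 1 and 2 sort it by decreasing $\rho$, breaking ties in opposite ways. Let votes 3 and 4 be reverses of each other.

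For a complete bipartite component with sides $X$ and $Y$, let vote 1 sort it by decreasing $\rho$, breaking ties in favor of $Y$. Let vote 2 list $X$ and then $Y$, each in the reverse of its order in vote 1. These votes give $x\in X$ margin $2$ over $y\in Y$ if $\rho(x)>\rho(y)$, and they cancel on all other pairs. Define votes 3 and 4 in the same way with $X$ and $Y$ exchanged.
\end{proof}

\begin{lemma}\label{lem:degrees}
Let $H$ be a set of arcs on $R$, at most one for each pair, and let $\ell=\lceil\log_2r\rceil$. In polynomial time one can find a reorientation $H'$ of $H$ with the same indegrees, and $16\ell$ unweighted votes, such that every margin lies in $\{-2,0,2\}$ and every arc of $H'$ has margin $2$.
\end{lemma}
\begin{proof}
Label the rivals by distinct strings in $\{0,1\}^\ell$. The \emph{code} of a pair is the bitwise exclusive-or of its labels. We work in $\ell$ rounds, casting 16 votes in each. After round $i$ the rivals are partitioned into \emph{groups}, and each group has a string of length $i$. A pair is \emph{pending} if it lies within a group and its code starts with that group's string. Initially there is one group, with the empty string. A pair will receive a nonzero margin only in the round in which it stops being pending, and only pending arcs will be reoriented.

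Consider round $i+1$. For $b\in\{0,1\}$, let $G_b$ consist of the pending pairs whose code has $b$ as its $(i+1)$st bit. This graph is plain. Indeed, within a group with string $s$, it joins two rivals exactly if the length-$(i+1)$ prefixes of their labels have exclusive-or $sb$. This gives complete graphs if $sb$ is all zeros, and complete bipartite graphs and isolated vertices otherwise. Let $D_b$ be the digraph on $R$ formed by the current arcs of $H$ that lie in $G_b$.

Number the rivals $1,\ldots,r$. Using a minimum-cost flow, reorient the pending arcs, preserving all indegrees, so as to minimize
\[
\Phi=\sum_{v=1}^r2^v\,\mathrm{indegree}_{D_0}(v).
\]
Form a bipartite multigraph whose nodes are the strongly connected components of $D_0$ and those of $D_1$. Each rival is an edge, joining its two components. We claim that this multigraph is a forest. (The way we use the forest is in the spirit of the rounding of Lenstra, Shmoys, and Tardos~\cite{LST}.)

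Suppose that it has a cycle. This gives distinct rivals $v_1,\ldots,v_{2h}$ such that, with indices modulo $2h$, the rivals $v_{2j-1},v_{2j}$ share a component of $D_0$ and $v_{2j},v_{2j+1}$ share a component of $D_1$. Within each of these components, take a directed path from the first rival to the second. The paths are arc-disjoint and together form a closed walk. Reversing them preserves every indegree in $H$. In $D_0$, it raises the indegree of each $v_{2j-1}$ by one, lowers that of each $v_{2j}$ by one, and changes no other. Paths running the other way around the cycle give the opposite changes. A signed sum of distinct powers of two is nonzero, so one of the two choices decreases $\Phi$. This proves the claim.

Root each tree of the forest. Each nonroot component is joined to its parent by one of its own rivals, which we call its \emph{center}. For each $b$ we apply Lemma~\ref{lem:four} twice.
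\begin{enumerate}
\item We apply it to $G_b$, with $\rho$ constant on each component of $D_b$ and strictly decreasing along a topological order of the components. This gives margin $2$ to all arcs of $D_b$ between components. It affects only pairs of $G_b$ between components.
\item We apply it to the graph that joins the center of each nonroot component of $D_b$ to its $G_b$-neighbors within that component. This graph is a disjoint union of stars. Let $\rho$ be $1$ at a leaf with an arc to its center, $-1$ at a leaf with an arc from its center, and $0$ elsewhere. This gives margin $2$ to all arcs in the stars.
\end{enumerate}

The new groups are the components of $D_0$ and $D_1$ with their centers removed. Each rival is the center of exactly one of its two components, so the new groups partition $R$. A component of $D_b$ lies within one old group, say with string $s$, and we give the resulting new group the string $sb$. The pairs that stop being pending are exactly the pairs of $G_b$ between components and the pairs in the stars. So each pair is affected at most once, and each arc has margin $2$ once it stops being pending.

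In the last round each $G_b$ is a matching, since a label and a full code determine the other label. All components are then single rivals, and no pair remains pending.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
If the total weight of all voters and manipulators is even, we first add a manipulator of weight one. Now no contest can be tied, so Copeland$^\alpha$ agrees with Llull. Consider the position in which no manipulator is committed. Since $\mu(u,v)-W$ is odd, an arc is secured or open exactly if $\mu(u,v)+W>0$.

We claim that there is a clear goal with an arc for every pair. If no voter was added, take the results of a successful manipulation. Otherwise, take a successful manipulation of the original instance, in which $p$ has score $s_p$, say. The new voter turns $p$'s ties into victories, so $p$'s score is now at least $\lceil s_p\rceil$. Keep the decided contests between rivals. Orient the tied ones so that a rival with $t$ such ties wins at most $\lceil t/2\rceil$ of them. (Pair up the rivals of odd degree by auxiliary edges and follow Euler tours.) Thanks to the new voter, all these arcs have $\mu+W>0$. Since $\alpha\geq1/2$, each rival's resulting score is at most the ceiling of its old score, and so at most $\lceil s_p\rceil$. This proves the claim.

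Such a goal can be found by a maximum flow that assigns to each pair an admissible loser and meets all demands. Apply Lemma~\ref{lem:prices} to it, obtaining $O$ and $x$.

Let the manipulators' weights be $w=w_1\geq\cdots\geq w_n$, and put $t_j=w_1+\cdots+w_{j-1}$. Manipulator $j$ ranks the rivals by decreasing value of $\lfloor(x_u+t_j)/W\rfloor$. Ties are broken by a fixed order if $j$ is odd, and by its reverse if $j$ is even. Let $\nu$ denote the margins after all these votes. We show that
\begin{equation}\label{eq:near}
\nu(u,v)>-3w\qquad\text{for every }(u,v)\in O.
\end{equation}

This is immediate for secured arcs. For an open arc put $\Delta=x_u-x_v$. By~\eqref{eq:potential}, $\Delta\geq-\mu(u,v)>-W$. If $\Delta\geq W$, all manipulators support the arc and $\nu(u,v)>0$. Otherwise view $[0,W)$ as a circle. The values $t$ for which $\lfloor(x_u+t)/W\rfloor\neq\lfloor(x_v+t)/W\rfloor$ form a half-open circular interval of length $|\Delta|$. The manipulators with $t_j$ in this interval vote according to the sign of $\Delta$, and their total weight differs from $|\Delta|$ by less than $w$. The others form at most two runs of consecutive indices. Each run contributes an alternating sum of nonincreasing weights, which has absolute value at most $w$. Hence $\nu(u,v)>\mu(u,v)+\Delta-3w\geq-3w$.

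Let $H$ consist of the arcs of $O$ with $|\nu|<4w$. By~\eqref{eq:near}, and since all margins are odd, the other arcs of $O$ have $\nu>4w$. Apply Lemma~\ref{lem:degrees} to $H$, and have each of its votes cast by two additional manipulators of weight $w$. Every margin between rivals changes by at most $4w$, and each arc of $H'$ gains exactly $4w$. So the results among the rivals are $(O\setminus H)\cup H'$, which has the same indegrees as $O$. The total weight is still odd, and the additional voters rank $p$ first, so no demand has increased. Thus $p$ is a winner.
\end{proof}

\section{Conclusions}

We have shown that weights do not make Llull elections hard to manipulate or bribe, for any fixed number of candidates. This completes the classification of both problems for the Copeland family. The reason for the dividing line is that under Llull's system a manipulator never needs two rivals to tie. For smaller $\alpha$ an exact tie may be the only way to win, and arranging one is a partition problem.

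The dependence on $m$ in Theorem~\ref{thm:main} is far too large for practical use, and we have not tried to optimize it. We also leave open whether weighted Llull bribery is fixed-parameter tractable, and whether the $O(\log m)$ additional voters in Theorem~\ref{thm:many} can be reduced to a constant.

\end{document}
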